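\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{The Gallai problem for hyperplane transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every $k$ members of a family of compact connected sets in $\R^d$ are met by a hyperplane. How many hyperplanes are needed to meet all the members? In the plane the answer is two for $k\ge4$ (Eckhoff) and three for $k=3$ (McGinnis and Zerbib). In higher dimensions, Alon and Kalai proved that it is finite for $k\ge d+1$. We show that for $k\ge 2d$ the answer is of order
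$$d+\frac{d^{3/2}}{k^{1/d}}.$$
Our bounds match up to a constant factor, except for $k=d^{(1/2+o(1))d}$, where they match up to a factor $O(\log^2d)$. Thus $\Theta(d^{3/2})$ hyperplanes are necessary and sufficient from $k=2d$ until $k$ is exponential in $d$, and $\Theta(d)$ hyperplanes are necessary and sufficient once $k\ge d^{(1/2+\eps)d}$.
\end{abstract}

\maketitle

\section{Introduction}

A family $\F$ of sets in $\R^d$ has {\em property $T(k)$} if each of its subfamilies of size at most $k$ has a {\em hyperplane transversal}, that is, a hyperplane meeting all the sets of the subfamily. A collection of hyperplanes {\em pierces} $\F$ if every set in $\F$ meets one of them. We write $g(d,k)$ for the least $m$ such that every family of compact connected sets in $\R^d$ with property $T(k)$ is pierced by $m$ hyperplanes. A hyperplane meets a connected set exactly when it meets its convex hull, so convex sets give the same number. Determining $g(d,k)$ is the Gallai-type problem for hyperplane transversals.

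The planar case is now settled. No property $T(k)$ forces a single line transversal, but Eckhoff \cite{Eckhoff1} showed that $g(2,k)=2$ for $k\ge4$. He also found that $g(2,3)\ge3$ \cite{Eckhoff2}. Kramer \cite{Kramer} obtained the bound $g(2,3)\le5$, and in 1993 Eckhoff \cite{Eckhoff3} lowered it to $4$. The exact value $g(2,3)=3$ is due to McGinnis and Zerbib \cite{MZ}, whose proof uses the KKM theorem.

Much less is known in higher dimensions. Points in general position show that $g(d,d)=\infty$. In 1995 Alon and Kalai \cite{AK} proved a $(p,q)$-theorem for hyperplanes, which implies that $g(d,k)$ is finite for $k\ge d+1$; see \cite{PR} for a recent extension. We know of no published result determining the order of growth of $g(d,k)$ in $d$, for any choice of $k=k(d)>d$. The difficulties in applying the KKM method beyond the plane are discussed in \cite{survey}.

Here we find this order for almost all $k\ge2d$. Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line, and $c_\eps,C_\eps$ depend only on $\eps$.

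\begin{theorem}\label{lower}
For all $d\ge2$ and $k\ge1$,
$$g(d,k)\ge\max\Big\{d,\ c\,\frac{d^{3/2}}{k^{1/d}}\Big\}.$$
\end{theorem}

\begin{theorem}\label{upper}
For all $d\ge2$ and $k\ge2d$,
$$g(d,k)\le C\Big(\frac{d^{3/2}}{k^{1/d}}+d\log^2d\Big).$$
\end{theorem}

For large $k$ the logarithms can be removed. This gives a counterpart of Eckhoff's two-line theorem in every dimension.

\begin{theorem}\label{linear}
Let $\eps>0$. If $d\ge 2$ and $k\ge\max\{2d,\,d^{(1/2+\eps)d}\}$, then $g(d,k)\le C_\eps d$.
\end{theorem}

Hence, for $k\ge 2d$, we have $g(d,k)=\Theta(d+d^{3/2}k^{-1/d})$ whenever $k^{1/d}\le\sqrt d/\log^2d$ or $k^{1/d}\ge d^{1/2+\eps}$. In particular, strengthening $T(2d)$ to $T(100^d)$ saves only a constant factor. By Theorem \ref{lower}, the exponent $1/2$ in Theorem \ref{linear} is best possible.

The lower bound comes from the extremal example for Koldobsky's slicing inequality.

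\begin{theorem}[Klartag and Livshyts \cite{KL}]\label{thm:KL}
For every $d\ge 2$ there are an origin-symmetric convex body $K\subset\R^d$ of volume $1$ and a probability density $f$ supported on $K$, such that $\int_Hf\le C/\sqrt d$ for every affine hyperplane $H$.
\end{theorem}

For the upper bounds with large $k$ we combine linear programming duality with $\eps$-nets, in the manner of Alon and Kleitman \cite{AKl} and Alon and Kalai \cite{AK}. This leads to the following question, reminiscent of the Yao--Yao partition \cite{YY}: given a finite set of hyperplanes, find a small arrangement each of whose cells is avoided by a prescribed fraction of them. Our answer is based on arrangements in which every cell has a dominant coordinate. We also use the three results below. We write $A\preceq B$ if $B-A$ is positive semidefinite, and we call a finite list $X$ of unit vectors in $\R^n$ {\em isotropic} if $\frac1{|X|}\sum_{a\in X}aa^T=\frac1nI$.

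\begin{theorem}[Forster \cite{Forster}]\label{thm:forster}
Let $X$ be a finite set of at least $n$ vectors in $\R^n$, every $n$ of which are linearly independent. Then $(Aa/|Aa|)_{a\in X}$ is isotropic for some invertible matrix $A$.
\end{theorem}

\begin{theorem}[Batson, Spielman and Srivastava \cite{BSS}]\label{thm:bss}
Let $S=\sum_iv_iv_i^T$ be a positive definite $n\times n$ matrix, and let $\kappa>1$ be such that $\kappa n$ is an integer. There are $s_i\ge0$, at most $\kappa n$ of them nonzero, with
$$S\preceq\sum_is_iv_iv_i^T\preceq\Big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Big)^2S.$$
\end{theorem}

\begin{theorem}[The $\eps$-net theorem \cite{HW}, {\cite[Theorem 10.2.4]{Mat}}]\label{thm:net}
Let $0<\eta\le1$. For a system of measurable sets of VC-dimension at most $D$ in a probability space, where $D\ge1$, there are at most $CD\eta^{-1}\log(2/\eta)$ points meeting every set of the system of measure at least $\eta$.
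\end{theorem}

To bound VC-dimensions we use the fact that $s\ge n$ polynomials of degree at most $4$ in $n$ real variables have at most $(Cs/n)^n$ sign patterns \cite[Theorem 6.2.1]{Mat}. The volume of the Euclidean unit ball in $\R^n$ is denoted by $\omega_n$; recall that $\omega_n\le(2\pi e/n)^{n/2}$.

\section{Proof of Theorem \ref{lower}}

Take $K$ and $f$ from Theorem \ref{thm:KL}. By the Bourgain--Milman and Blaschke--Santal\'o inequalities (see \cite{BM}), there is an absolute constant $c_1>0$ such that every origin-symmetric convex body $B\subset\R^d$ and its polar $B^\circ$ satisfy
$$c_1^d\omega_d^2\le\vol(B)\vol(B^\circ)\le\omega_d^2.$$
Put $L=2k^{1/d}/c_1$. Let $\F$ consist of all sets $x+B$, where $x\in K$ and $B$ is an origin-symmetric convex body of volume at least $L^d$.

We first check property $T(k)$. If $x_1+B_1,\dots,x_k+B_k\in\F$, then
$$\sum_{i=1}^k\vol(B_i^\circ)\le k\omega_d^2L^{-d}<\vol(K^\circ).$$
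So some $a\in K^\circ$ lies in none of the $B_i^\circ$. For each $i$ we have $|\ip a{x_i}|\le1<\max_{z\in B_i}\ip az$. Since $B_i=-B_i$, the hyperplane $a^\perp$ meets $x_i+B_i$.

Now let $H_1,\dots,H_m$ be hyperplanes with unit normals $v_1,\dots,v_m$. For $x\in K\setminus\bigcup_iH_i$, let $t_i(x)$ be the distance from $x$ to $H_i$, and put
$$B_x=\{z:|\ip{v_i}z|<t_i(x)\text{ for all }i\}.$$
The open convex set $x+B_x$ misses every $H_i$, and it contains a member of $\F$ if $\vol(B_x)>L^d$. When $m<d$ this volume is infinite, so $g(d,k)\ge d$.

Let $Z$ be a standard Gaussian vector in $\R^d$, and put $\varphi(s)=-\log\Pr(|Z_1|<s)$. This function is positive and integrable on $(0,\infty)$. If $x$ is chosen with density $f$, then $t_i(x)$ has density at most $C/\sqrt d$, and so
$$\E\sum_{i=1}^m\varphi(t_i(x)/L)\le\frac{CmL}{\sqrt d}.$$
For $m\le cd^{3/2}/L$ we may therefore fix $x$ for which the sum is at most $d/2$. By \v Sid\'ak's inequality \cite{Sidak}, the Gaussian measure of an intersection of origin-symmetric slabs is at least the product of their measures. Thus $\Pr(LZ\in B_x)\ge e^{-d/2}$. The density of $LZ$ is at most $(2\pi L^2)^{-d/2}$, whence $\vol(B_x)\ge(2\pi/e)^{d/2}L^d>L^d$. So $H_1,\dots,H_m$ do not pierce $\F$. \qed

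\section{Proof of Theorem \ref{upper}}

From now on $n=d+1$. We identify a vector $a$ with the linear form $\ip a\cdot$. A {\em system} is a finite set of linear forms. Its {\em cells} are the closures of the regions into which the kernels of its nonzero forms cut the space. A form {\em avoids} a cell if it does not take both a positive and a negative value there.

We will often use two simple facts. First, a cell of a union of systems lies in a cell of each of them. Second, if we {\em pull back} a system along a linear map $G$, by composing its forms with $G$, then $G$ maps each new cell into an old cell. Indeed, for $x$ interior to the new cell, any old cell containing $Gx$ will do.

Suppose that $g(d,k)>m$. Then there is a finite family $\K$ of open convex cones in $\R^n\setminus\{0\}$ with the following properties:
\begin{enumerate}
\item[(a)] any $k$ or fewer cones of $\K$ are met by the kernel of one nonzero form;
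\item[(b)] every system of at most $m$ forms has a cell containing a cone of $\K$.
\end{enumerate}
To see this, take a $T(k)$ family $\F$ of compact convex sets that is not pierced by $m$ hyperplanes. The $m$-tuples of hyperplanes in the projective closure of $\R^d$ form a compact space. For $F\in\F$ and $j\ge1$, the tuples meeting the closed $1/j$-neighborhood of $F$ form a closed subset, and these subsets have empty intersection. So for some $j$, the $1/j$-neighborhoods of finitely many members are already not pierced by $m$ hyperplanes. Place their interiors in $\R^d\times\{1\}$, and let $\K$ consist of the cones over them.

\subsection{Small cells}
Tessellations of the sphere by random hyperplanes are well studied, see for example \cite{PV}. We need a variant with no logarithmic loss, which also applies to the $\ell_1$-norm. For the latter we use stable random matrices, as in \cite{Indyk}.

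\begin{lemma}\label{small}
Let $p\in\{1,2\}$ and $0<\rho\le1$. There is a system of at most $CN/\rho$ forms on $\R^N$ such that $\|x-y\|_p\le\rho$ whenever $x,y$ lie in a common cell and $\|x\|_p=\|y\|_p=1$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Let $G$ be a $2\times N$ matrix with independent entries having characteristic function $e^{-|t|^p}$. Every two-dimensional subspace $V\subset \R^N$ has an Auerbach basis $v,w$, that is, one satisfying
$$\max\{|s|,|t|\}\le\|sv+tw\|_p\le|s|+|t|.$$
The two rows of the matrix $(Gv,Gw)$ are independent and have characteristic function $\exp(-\|sv+tw\|_p^p)$. By Fourier inversion their densities are bounded by an absolute constant. Also, each entry is distributed as an entry of $G$. So there is an absolute constant $C_1$ such that, with probability at least $1/2$, the entries of $(Gv,Gw)$ are at most $C_1$ and its determinant is at least $1/C_1$ in absolute value. On this event,
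\begin{equation}\label{eq:plane}
c\|z\|_p\le|Gz|\le C\|z\|_p\qquad(z\in V).
\end{equation}
For a given $G$, the event is described by five inequalities of degree at most $4$ in $(v,w)\in\R^{2N}$. Hence these events have at most $(Cs/N)^{2N}$ traces on any $s\ge N$ matrices, and their VC-dimension is at most $CN$. Theorem \ref{thm:net} gives $CN$ matrices such that for every $V$ one of them satisfies \eqref{eq:plane}.

Take $q\ge2$ forms cutting $\R^2$ into sectors of angle $\pi/q$, and pull them back along each of these matrices. Let $x,y$ be as in the statement, and choose a matrix $G$ satisfying \eqref{eq:plane} for some $V$ containing both. Then $Gx$ and $Gy$ lie in one sector. For $\lambda=|Gx|/|Gy|$ we get $|G(x-\lambda y)|\le(\pi/q)|Gx|$, so $\|x-\lambda y\|_p\le C/q$. It follows that $|1-\lambda|\le C/q$ and $\|x-y\|_p\le2C/q$. It remains to take $q$ of order $1/\rho$.
\end{proof}

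\subsection{The case $k=2d$}
Here we use a fixed point argument to find a Euclidean structure in which the narrow cones of $\K$ satisfy a weighted form of Forster's condition.

\begin{lemma}\label{base}
We have $g(d,2d)\le Cd^{3/2}$.
\end{lemma}

\begin{proof}
Let $\rho=1/(30\sqrt n)$, and let $m\le Cn^{3/2}$ be the size of the system in Lemma \ref{small} for $p=2$ and $N=n$. Suppose that $\K$ satisfies (a) and (b) with $k=2d$. Choose $0<r<1$ and unit vectors $x_K$, $K\in\K$, such that $K$ contains the closed ball of radius $r$ about $x_K$.

For a positive definite matrix $Q$, write $|x|_Q=|Q^{1/2}x|$, and let $D_K(Q)$ be the diameter of $\{x\in K:|x|_Q=1\}$ in this norm. It depends continuously on $Q$. By (b) and Lemma \ref{small}, for each $Q$ some $K$ has $D_K(Q)\le\rho$. So there are continuous weights $w_K(Q)$ with sum $1$, proportional to $\max\{0,2\rho-D_K(Q)\}$.

If $w_K(Q)>0$, then $(x_K+ry)^TQ(x_K-ry)>0$ for every unit vector $y$, because $2\rho<\sqrt2$. Taking $y$ to be a top eigenvector of $Q$, we obtain
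\begin{equation}\label{eq:long}
|x_K|_Q^2\ge r^2\tr(Q)/n.
\end{equation}
Define
$$\Phi(Q)=Q^{-1}-n\sum_{K\in\K}w_K(Q)\frac{x_Kx_K^T}{|x_K|_Q^2},$$
and note that $\tr(\Phi(Q)Q)=0$. Let $\mathcal D$ be the compact convex set of symmetric matrices with $\tr Q=1$ and $Q\succeq\frac{r^2}{2n^2}I$. Apply Brouwer's theorem to the map sending $Q\in\mathcal D$ to the point of $\mathcal D$ nearest to $Q+\Phi(Q)$ in the Frobenius norm. At a fixed point $Q$,
\begin{equation}\label{eq:vi}
\tr\big(\Phi(Q)(Q'-Q)\big)\le0\qquad(Q'\in\mathcal D).
\end{equation}
Taking $Q'=I/n$ and using \eqref{eq:long}, we get $\tr Q^{-1}\le n^2/r^2$. Thus $Q\succeq\frac{r^2}{n^2}I$, and $Q$ lies in the relative interior of $\mathcal D$. By \eqref{eq:vi}, $\Phi(Q)$ is a multiple of $I$, and since $\tr(\Phi(Q)Q)=0$, it is zero.

The unit vectors $u_K=Q^{1/2}x_K/|x_K|_Q$ therefore satisfy $\sum_K nw_K(Q)u_Ku_K^T=I$. Theorem \ref{thm:bss} with $\kappa=2d/n\ge4/3$ gives a set $\K'$ of at most $2d$ cones of positive weight, and numbers $s_K>0$, with
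$$I\preceq\sum_{K\in\K'}s_Ku_Ku_K^T\preceq200I.$$
Taking traces, $\sum s_K\le200n$. By (a), there is a unit vector $a$ such that $a^\perp$ meets $Q^{1/2}K$ for all $K\in\K'$. As $D_K(Q)<2\rho$, we have $|\ip a{u_K}|\le2\rho$ for these cones. Hence $1\le\sum s_K\ip a{u_K}^2\le800n\rho^2<1$, which is impossible.
\end{proof}

\subsection{A dual problem}
Call a pair $(m,\eta)$ {\em admissible} if for every isotropic list $X$ in $\R^n$ there is a system of at most $m$ forms, each cell of which is avoided by at least $\eta|X|$ entries of $X$.

\begin{lemma}\label{dual}
If $(m,\eta)$ is admissible, $\eta>0$, and $k\ge Cn(m+n)\eta^{-1}\log(2/\eta)$, then $g(d,k)\le m$.
\end{lemma}

\begin{proof}
We first show that such a system exists for every finite list $X$ of nonzero vectors. Its existence is unaffected by rescaling entries and by invertible linear maps, so Theorem \ref{thm:forster} covers lists of length at least $n$ in general position. For an arbitrary $X$, repeat each entry $n$ times, and take lists $X_s$ in general position converging to the resulting list. We may assume that their systems consist of $m$ unit vectors, possibly repeated, and converge to a system $\mathcal T$. Given a cell $P$ of $\mathcal T$, fix an interior point of $P$, and let $P_s$ be a cell of the $s$-th system containing it. Every interior point of $P$ lies in $P_s$ for large $s$. Along a subsequence, the entries of $X_s$ avoiding $P_s$ occupy the same positions, and their limits avoid $P$. So $\mathcal T$ is the required system.

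Suppose now that $\K$ satisfies (a) and (b). Let $\mathcal A$ be a finite set containing a form as in (a) for each subfamily of size at most $k$. Let $\mathcal P$ be the set of all cells, of systems of at most $m$ forms, that contain a cone of $\K$. By (b) and the previous paragraph, for every rational probability distribution on $\mathcal A$, some $P\in\mathcal P$ is avoided with probability at least $\eta$. There are only finitely many subsets of $\mathcal A$, so this extends to all distributions. The minimax theorem then gives a finitely supported probability measure on $\mathcal P$ for which each of the sets
$$R_a=\{P\in\mathcal P:a\text{ avoids }P\},\qquad a\in\mathcal A,$$
has measure at least $\eta$.

A form $a$ avoids $P$ if and only if $a$ or $-a$ lies in the dual cone of $P$. This cone has at most $m$ generators, so it is defined by at most $2^m$ linear inequalities and $n$ linear equations. If the sets $R_a$ shatter $s$ cells, then $2^s\le(Cs(2^m+n))^n$, and so $s\le Cn(m+n)$. By Theorem \ref{thm:net}, there are at most $k$ cells in $\mathcal P$ such that each $a\in\mathcal A$ avoids one of them. Choose a cone of $\K$ in each of these cells. The cones are open, so no $a\in\mathcal A$ has a kernel meeting all of them. This contradicts the choice of $\mathcal A$.
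\end{proof}

\subsection{Selectors}
A system on $\R^N$ is a {\em $(p,\theta)$-selector} if for each cell $P$ there is an index $j$ such that
$$|x_j|\ge\theta N^{-1/p}\|x\|_p\qquad\text{for all }x\in P.$$
Thus the signs of the forms identify a coordinate that is not much smaller than average. This is an analogue, with linear tests in place of comparisons, of the approximate maximum problem of Alon and Azar \cite{AA}.

\begin{lemma}\label{tree}
If $p\in\{1,2\}$ and $N=2^r\ge2$, then $\R^N$ has a $(p,1/2)$-selector with at most $CNr^2$ forms.
\end{lemma}

\begin{proof}
Halve $[N]$ repeatedly to obtain a binary tree of blocks. For each block $J$, take the system of Lemma \ref{small} on $\R^J$ with $\rho=1/(4r)$, and pull it back along the restriction $x\mapsto x_J$. This uses at most $CNr^2$ forms. Fix a cell. Every block $J$ with $|J|\ge2$ has a half $J'$ such that $\|x_{J'}\|_p\ge(2^{-1/p}-\rho)\|x_J\|_p$ throughout the cell. Descending from the root along such halves, we reach an index $j$ with
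$$|x_j|\ge N^{-1/p}(1-2\rho)^r\|x\|_p\ge\tfrac12N^{-1/p}\|x\|_p$$
throughout the cell.
\end{proof}

\begin{lemma}\label{clusters}
For $2\le L\le\sqrt n$ there is an admissible pair $(m,\eta)$ with
$$m\le C(n^{3/2}/L+n\log^2n)\qquad\text{and}\qquad\eta=(CL)^{-n}.$$
\end{lemma}

\begin{proof}
Let $X$ be isotropic. Partition $\R^n$ by a uniformly shifted grid of cubes of side $1/(L\sqrt n)$. The cubes have diameter $1/L$, so at most $2^n\omega_n(L\sqrt n)^n\le(9L)^n=:M$ of them meet the unit sphere. The entries of $X$ in one cube form a {\em cluster}. Call a cluster {\em heavy} if it has at least $|X|/(4nM)$ entries.

Let $a$ be a uniformly random entry of $X$, independent of the shift. Let $z$ be the center of its cube and $u$ the centroid of its cluster. The centroid minimizes the mean square deviation in each direction, and $a-z$ is uniformly distributed in a cube centered at the origin. So for every unit vector $x$,
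$$\E\ip ux^2=\E\ip ax^2-\E\ip{a-u}x^2\ge\frac1n-\E\ip{a-z}x^2\ge\frac{11}{12n}.$$
The cluster of $a$ fails to be heavy with probability at most $1/(4n)$, and $1/2\le|u|\le1$. Therefore the matrix $S=\E[uu^T\mathbf 1_{\text{heavy}}]$ satisfies $S\succeq I/(2n)$ and $\tr S\le1$. It is a finite sum, since $X$ has finitely many sublists.

Theorem \ref{thm:bss} with $\kappa=4$ gives at most $4n$ centroids $u_i$ of heavy clusters, possibly from different grids, and weights $s_i>0$ with $S\preceq\sum s_iu_iu_i^T\preceq9S$. Taking traces, $\sum s_i\le36$. Repeat each $u_i$ exactly $\lceil ns_i\rceil$ times, and add further repetitions until the length is a power of two. We obtain a list $u_1,\dots,u_N$ with $N\le80n$ and
$$\sum_{j=1}^N\ip{u_j}x^2\ge|x|^2/2\qquad(x\in\R^n).$$

Put $\delta=1/(26\sqrt n)$ and $\rho=\delta L/2$. Our system consists of the forms $u_j$, the $(2,1/2)$-selector of Lemma \ref{tree} pulled back along $x\mapsto(\ip{u_j}x)_{j\le N}$, and the system of Lemma \ref{small} for $p=2$ and $\rho$. It has the required size.

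Fix a cell $P$ and a unit vector $x\in P$. There are a heavy cluster $Y$ with centroid $u$ and a sign $\sigma$ such that $\sigma\ip uy\ge\delta|y|$ for all $y\in P$. The numbers $\sigma\ip{a-u}x$, $a\in Y$, have mean zero and are at most $1$. So at least a fraction $\delta/3$ of them exceed $-\delta/2$. For each such $a$ and every unit vector $y\in P$,
$$\sigma\ip ay=\sigma\ip uy+\sigma\ip{a-u}x+\sigma\ip{a-u}{y-x}>\delta-\frac\delta2-\frac\rho L=0.$$
Thus $P$ is avoided by at least $\delta|X|/(12nM)\ge(CL)^{-n}|X|$ entries.
\end{proof}

We can now finish the proof of Theorem \ref{upper}. In Lemma \ref{clusters} both $m$ and $L$ are bounded by fixed powers of $n$. So by Lemma \ref{dual} there is an absolute constant $C_2$ such that
$$g(d,k)\le C(n^{3/2}/L+n\log^2n)\qquad\text{if }2\le L\le\sqrt n\text{ and }k\ge(C_2L)^d.$$
Given $k\ge2d$, put $L=\min\{k^{1/d}/C_2,\sqrt n\}$. If $L\ge2$, this is the required bound. Otherwise $k^{1/d}<2C_2$ or $d=2$, and the bound follows from Lemma \ref{base}. \qed

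\section{Proof of Theorem \ref{linear}}

We may assume $\eps<1$. The main step is to construct a selector of linear size. Its recursive structure is modeled on linear-size superconcentrators \cite{Pip} and on Spielman's codes \cite{Spielman}.

\subsection{Two facts about expanders}
The first fact is the $\ell_1$ restricted isometry property of Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS}. We include a proof of the version we need.

\begin{lemma}\label{rip}
Let $\gamma=2^{-22}$, and let $N\ge4$ be a power of two. There is an $(N/2)\times N$ zero-one matrix $H$, with at most $8$ ones in each column and at most $32$ in each row, such that $\|Hz\|_1\ge4\|z\|_1$ whenever $z$ has at most $\gamma N$ nonzero coordinates.
\end{lemma}

\begin{proof}
Start with $N/4$ rows. In each column, put ones in $8$ rows chosen independently and uniformly. If $s$ columns meet fewer than $6s$ rows, then at least $2s$ of their $8s$ choices repeat an earlier one. The probability that this happens for some set of $s\le\gamma N$ columns is at most
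$$\sum_{1\le s\le\gamma N}(eN/s)^s\,2^{8s}(32s/N)^{2s}\le\sum_{s\ge1}(2^{18}e\gamma)^s<1.$$
Fix a choice for which it does not happen. Split each row with $w$ ones into $\lceil w/32\rceil$ rows with at most $32$ ones. This preserves the expansion and leaves at most $N/4+8N/32=N/2$ rows. Add zero rows if necessary.

Order the support of $z$ by decreasing $|z_j|$. Let $f_j$ be the number of rows that meet column $j$ and no earlier column of the support. The triangle inequality in each row gives $\|Hz\|_1\ge\sum_j(2f_j-8)|z_j|$. The first $s$ coefficients sum to at least $4s$, so summation by parts proves the lemma.
\end{proof}

\begin{lemma}\label{walk}
For $\alpha,\xi\in(0,1)$ there is $D$ such that for every $N$ some graph on $[N]$ of maximum degree at most $D$ has the following property. Every $S\subset[N]$ with $|S|\ge\alpha N$ contains a set $S'$ with $|S'|\ge|S|/2$, any two vertices of which are joined by a path in $S$ of length at most $1+\xi\log(4N)$.
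\end{lemma}

\begin{proof}
Choose $0<\mu\le\alpha/9$ with $(\alpha-\mu)/\mu\ge e^{1/\xi}$. A fixed power of the lazy random walk on a bounded degree expander \cite{HLW} gives a symmetric nonnegative matrix $A$, with at most $D=D(\mu)$ nonzero entries in each row, whose distance in operator norm from the matrix with all entries $1/N$ is at most $\mu$. Join $i\ne j$ when $A_{ij}>0$.

The principal submatrix $A_S$ is within $\mu$ of $\frac{|S|}Nww^T$, where $w\in\R^S$ has all entries $|S|^{-1/2}$. So its top eigenvalue $\beta$ is at least $\alpha-\mu$, and the others are at most $\mu$ in absolute value. Let $v$ be a top unit eigenvector with $\ip vw\ge0$. Its component orthogonal to $w$ has length at most $\mu/\beta\le1/8$, so $|v-w|\le1/4$. Hence $S'=\{i:v_i\ge\frac12|S|^{-1/2}\}$ has at least $3|S|/4$ elements. For $i,j\in S'$ and $r=\lfloor\xi\log(4N)\rfloor+1$ we have $(A_S^r)_{ij}\ge\beta^r/(4N)-\mu^r>0$, which gives the path.
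\end{proof}

\subsection{A selector of linear size}

\begin{lemma}\label{linsel}
If $N\ge2$ is a power of two, then $\R^N$ has a $(1,c_\eps N^{-\eps})$-selector with at most $C_\eps N$ forms.
\end{lemma}

\begin{proof}
We claim that for $N\ge4$, a $(1,\theta)$-selector on $\R^{N/2}$ yields a $(1,\theta')$-selector on $\R^N$ with at most $C_\eps N$ additional forms, where
\begin{equation}\label{eq:step}
\theta'=\min\{\theta/32,\ cN^{-\eps/2}\}.
\end{equation}
Take $H$ and $\gamma$ from Lemma \ref{rip}, and put $\rho=\gamma/32$ and $\lambda=\gamma/9$. Take the graph of Lemma \ref{walk} for $\alpha=\gamma/2$ and $\xi=\eps/(2\log(1/\lambda))$. The new system consists of
\begin{enumerate}
\item[(i)] the given selector, pulled back along $H$;
\item[(ii)] the system of Lemma \ref{small} for $p=1$ and $\rho$;
\item[(iii)] the forms $x_i\pm x_j$, where columns $i\neq j$ of $H$ have ones in a common row;
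\item[(iv)] the forms $x_i\pm\lambda x_j$, for all ordered pairs of adjacent vertices $i,j$.
\end{enumerate}
Fix a cell $P$ and $x\in P$ with $\|x\|_1=1$. Below, $y$ is an arbitrary point of $P$ with $\|y\|_1=1$. By (ii), $\|x-y\|_1\le\rho$.

Suppose first that $\|Hx\|_1\ge1$. Then $\|Hy\|_1\ge1-8\rho\ge1/2$. By (i), there is a row $i$, independent of $y$, with $|(Hy)_i|\ge\theta/N$. By (iii), one of the at most $32$ coordinates occurring in this row is largest among them in absolute value throughout $P$. This coordinate satisfies $|y_j|\ge\theta/(32N)$.

Suppose now that $\|Hx\|_1<1$. Let $t$ be the $\ell_1$-norm of $x$ after deleting its $\lfloor\gamma N\rfloor$ coordinates of largest absolute value. Lemma \ref{rip} gives $1>4(1-t)-8t$, so $t>1/4$. Hence more than $\gamma N$ coordinates satisfy $|x_j|\ge1/(4N)$. At most $\gamma N/2$ coordinates satisfy $|x_j|>2/(\gamma N)$. Thus
$$S=\Big\{j:\frac1{4N}\le|x_j|\le\frac2{\gamma N}\Big\}$$
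has at least $\alpha N$ elements. If $i,j\in S$ are adjacent, then $(x_i-\lambda x_j)(x_i+\lambda x_j)>0$, and so $|y_i|\ge\lambda|y_j|$ by (iv). For the set $S'$ of Lemma \ref{walk} we have
$$\sum_{l\in S'}|y_l|\ge\frac{\gamma N}4\cdot\frac1{4N}-\rho=\frac\gamma{32}.$$
Fix any $j\in S'$. Following the paths from $j$ to the other vertices of $S'$, we get
$$|y_j|\ge\lambda^{1+\xi\log(4N)}\max_{l\in S'}|y_l|\ge cN^{-1-\eps/2}.$$
This proves the claim.

For bounded $N$ the lemma follows from Lemma \ref{tree}. For large $N$, let $s$ be the least integer with $2^s\ge\log^2N$. Start with the selector of Lemma \ref{tree} in dimension $N/2^s$, which has at most $CN$ forms, and apply the claim $s$ times. The numbers of forms added are bounded by a geometric series with sum at most $C_\eps N$. By \eqref{eq:step}, the final parameter is at least $c\,32^{-s}N^{-\eps/2}\ge c_\eps N^{-\eps}$.
\end{proof}

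\subsection{Choosing the coordinates}
Lemma \ref{linsel} controls the $\ell_1$-norm. So in place of the clusters of Lemma \ref{clusters}, we need clusters that are small in the $\ell_\infty$-norm of a basis formed by their own representatives.

\begin{lemma}\label{basis}
Let $X$ be isotropic in $\R^n$, and let $0<\beta\le1/n$. There is a basis $a_1,\dots,a_n$ such that for each $i$, at least $(c\beta\sqrt n)^n|X|$ entries of $X$ are scalar multiples of vectors of the form
\begin{equation}\label{eq:box}
a_i+\sum_{j\ne i}t_ja_j,\qquad|t_j|\le\beta.
\end{equation}
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_n$ independently and uniformly from $X$, and let $\Delta=|\det(a_1,\dots,a_n)|\le1$. The Cauchy--Binet formula gives $\E\Delta^2=n!/n^n\ge e^{-n}$. Hence
$$\Pr(\Delta\ge e^{-n})\ge e^{-n}-e^{-2n}\ge e^{-n}/2.$$

Fix $i$ and condition on the vectors $a_j$, $j\ne i$. Let $\Pi$ be the half-open parallelotope that they span. If $\vol_{n-1}(\Pi)<e^{-n}$, then $\Delta<e^{-n}$. Otherwise, let $v$ be a unit normal to $\Pi$, and put $h(b)=\ip bv$. For each integer $0\le s\le2n$, tile $v^\perp$ by translates of $2^s\beta\Pi$. Divide the entries $b\in X$ with $2^{-s-1}<|h(b)|\le2^{-s}$ into {\em classes}, according to the tile containing $b/h(b)-v$. This point has norm at most $2^{s+1}$, and the tiles have diameter at most $2^s$. So the total number of classes is at most
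$$(2n+1)\frac{3^{n-1}\omega_{n-1}}{\beta^{n-1}e^{-n}}\le\Big(\frac C{\beta\sqrt n}\Big)^n=:M.$$

If $\Delta\ge e^{-n}$, then $|h(a_i)|\ge e^{-n}$, so $a_i$ belongs to a class. For every $b$ in this class,
$$\frac b{h(b)}-\frac{a_i}{h(a_i)}=\sum_{j\ne i}t_j'a_j,\qquad|t'_j|\le2^s\beta.$$
Multiplying by $h(a_i)$ shows that $b$ is a multiple of a vector of the form \eqref{eq:box}.

Put $\eta=e^{-n}/(4nM)$. The classes do not depend on $a_i$, so $a_i$ falls in a class of size less than $\eta|X|$ with probability at most $\eta M$. The sum of these probabilities over $i$ is at most $e^{-n}/4$. Thus with positive probability $\Delta\ge e^{-n}$ and each $a_i$ lies in a class of size at least $\eta|X|\ge(c\beta\sqrt n)^n|X|$.
\end{proof}

We can now prove Theorem \ref{linear}. Embed $\R^n$ as a coordinate subspace of $\R^N$, where $N<2n$ is a power of two. Restrict the selector of Lemma \ref{linsel} to $\R^n$, and add the coordinate forms. We get a system of at most $C_\eps n$ forms such that on each cell an inequality $\sigma x_i\ge\beta\|x\|_1$ holds, where $\sigma=\pm1$ and $\beta=c_\eps n^{-1-\eps}\le1/n$.

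Given an isotropic list $X$, take the basis of Lemma \ref{basis}, and pull this system back along $x\mapsto(\ip{a_j}x)_{j\le n}$. On each cell we then have
$$\sigma\ip{a_i}x\ge\beta\sum_j|\ip{a_j}x|$$
for some fixed $i$ and $\sigma$. Every vector of the form \eqref{eq:box} avoids this cell. So there is an admissible pair with $m\le C_\eps n$ and $\eta=(c_\eps n^{-1/2-\eps})^n$. By Lemma \ref{dual}, $g(d,k)\le C_\eps n$ for $k\ge d^{(1/2+2\eps)d}$, provided that $d$ is large in terms of $\eps$. The remaining values of $d$ are covered by Lemma \ref{base}, after increasing $C_\eps$. Replacing $\eps$ by $\eps/2$ completes the proof. \qed

\section{Concluding remarks}

In view of Eckhoff's two-line theorem and Theorem \ref{lower}, one might hope that exactly $d$ hyperplanes suffice when $k$ is large. This is false, so the constant in Theorem \ref{linear} cannot be replaced by $1$. The example uses the moment curve, as does Avis's counterexample to equipartitions by $d$ hyperplanes \cite{Avis}.

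\begin{theorem}
If $d\ge5$, then $g(d,k)\ge d+1$ for every $k$.
\end{theorem}

\begin{proof}
Put $q=d(d+1)$ and $a(t)=(1,t,\dots,t^d)$. Consider the hyperplanes $H_t=\{x\in\R^d:\ip{a(t)}{(x,1)}=0\}$ for $t\in[kq+1]$. The family $\F$ of compact convex sets missing at most $q$ of them has property $T(k)$.

Take any $d$ hyperplanes. Let $b_1,\dots,b_d$ be the corresponding forms on $\R^n$, and let $b_0$ be the last coordinate. If $b_0,\dots,b_d$ are linearly dependent, their span contains at most $d$ of the vectors $a(t)$, and no other $a(t)$ avoids a cell of this system. Otherwise, $a(t)=\sum_ip_i(t)b_i$ for nonzero polynomials $p_i$ of degree at most $d$. Away from their at most $q$ roots, these polynomials have at most $q+1<2^d$ sign patterns. For such $t$, the form $a(t)$ avoids exactly one of the $2^d$ cells in $\{b_0\ge0\}$, and this cell is determined by the sign pattern.

In either case, some open region of the arrangement in $\R^d$ meets all but at most $q$ of the $H_t$. Choose a point of the region on each $H_t$ that it meets. The convex hull of these points is a member of $\F$ that is not pierced.
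\end{proof}

In Theorem \ref{upper}, the assumption $k\ge2d$ can be weakened to $k\ge(1+\eps)(d+1)$, with a constant depending on $\eps$. One only has to take $\kappa=k/n$ and $\rho=c_\eps/\sqrt n$ in the proof of Lemma \ref{base}. Our results do not determine the order of $g(d,d+1)$, which is at least $d^{3/2}$ by Theorem \ref{lower}. We also do not know whether the term $d\log^2d$ in Theorem \ref{upper} can be replaced by $d$ for all $k\ge2d$.

\begin{thebibliography}{99}

\bibitem{AA} N. Alon and Y. Azar, Finding an approximate maximum, {\em SIAM J. Comput.} 18 (1989), 258--267.

\bibitem{AK} N. Alon and G. Kalai, Bounding the piercing number, {\em Discrete Comput. Geom.} 13 (1995), 245--256.

\bibitem{AKl} N. Alon and D. J. Kleitman, Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem, {\em Adv. Math.} 96 (1992), 103--112.

\bibitem{Avis} D. Avis, Non-partitionable point sets, {\em Inform. Process. Lett.} 19 (1984), 125--129.

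\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, {\em SIAM J. Comput.} 41 (2012), 1704--1721.

\bibitem{BGIKS} R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff and M. J. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, {\em Proc. 46th Allerton Conference} (2008), 798--805.

\bibitem{BM} J. Bourgain and V. D. Milman, New volume ratio properties for convex symmetric bodies in $\R^n$, {\em Invent. Math.} 88 (1987), 319--340.

\bibitem{Eckhoff1} J. Eckhoff, {\em Transversalenprobleme vom Gallaischen Typ}, dissertation, Universit\"at G\"ottingen, 1969.

\bibitem{Eckhoff2} J. Eckhoff, Transversalenprobleme in der Ebene, {\em Arch. Math.} 24 (1973), 195--202.

\bibitem{Eckhoff3} J. Eckhoff, A Gallai-type transversal problem in the plane, {\em Discrete Comput. Geom.} 9 (1993), 203--214.

\bibitem{Forster} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, {\em J. Comput. System Sci.} 65 (2002), 612--625.

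\bibitem{HW} D. Haussler and E. Welzl, $\eps$-nets and simplex range queries, {\em Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, {\em Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{Indyk} P. Indyk, Stable distributions, pseudorandom generators, embeddings, and data stream computation, {\em J. ACM} 53 (2006), 307--323.

\bibitem{KL} B. Klartag and G. V. Livshyts, The lower bound for Koldobsky's slicing inequality via random rounding, in {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2266, Springer, 2020; arXiv:1810.06189.

\bibitem{Kramer} D. Kramer, {\em Transversalenprobleme vom Hellyschen und Gallaischen Typ}, dissertation, Universit\"at Dortmund.

\bibitem{Mat} J. Matou\v sek, {\em Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{MZ} D. McGinnis and S. Zerbib, Line transversals in families of connected sets in the plane, {\em SIAM J. Discrete Math.} 36 (2022), 1916--1919.

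\bibitem{survey} D. McGinnis and S. Zerbib, Using the KKM theorem, arXiv:2408.03921.

\bibitem{Pip} N. Pippenger, Superconcentrators, {\em SIAM J. Comput.} 6 (1977), 298--304.

\bibitem{PV} Y. Plan and R. Vershynin, Dimension reduction by random hyperplane tessellations, {\em Discrete Comput. Geom.} 51 (2014), 438--461.

\bibitem{PR} L. Portal and N. Rubin, Helly-type theorems for splitting point sets, arXiv:2609.02180.

\bibitem{Sidak} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, {\em J. Amer. Statist. Assoc.} 62 (1967), 626--633.

\bibitem{Spielman} D. A. Spielman, Linear-time encodable and decodable error-correcting codes, {\em IEEE Trans. Inform. Theory} 42 (1996), 1723--1731.

\bibitem{YY} A. C. Yao and F. F. Yao, A general approach to $d$-dimensional geometric queries, {\em Proc. 17th ACM Symposium on Theory of Computing} (1985), 163--168.

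\end{thebibliography}

\end{document}
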